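\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem*{hypotheses}{Hypotheses}
\theoremstyle{definition}
\newtheorem*{introdef}{Definition}
\newtheorem*{question}{Question}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbf R}
\newcommand{\Haus}{\mathscr H}
\newcommand{\restrict}{\mathop{\llcorner}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cut}[1]{\langle #1\rangle}

\title{Curvature-free a priori bounds for geodesic diameter.\\
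A boxing inequality and applications to Plateau problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the geodesic diameter of a connected solution of Plateau's
problem, in Reifenberg's formulation or modulo $\nu$, is at most a constant
times the sum of the geodesic diameters of the components of its boundary.
Dimension and codimension are arbitrary, and no regularity of the boundary is
required. The estimate is a case of a boxing inequality for the geodesic
distance of quasiminimal sets. By a different method, we obtain the same
bound for area minimising integral hypersurfaces with connected boundary,
including the dimensions in which singularities occur. For area minimising
integral currents of codimension two, we show that it fails. A question of
U.\ Menne and C.\ Scharrer thus has a negative answer in general and a
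positive one for these classes of minimisers.
\end{abstract}

\paragraph{MSC-classes 2020} 49Q05 (Primary); 49Q15, 49Q20, 53A10, 53C22
(Secondary).

\paragraph{Keywords} Plateau problem $\cdot$ geodesic diameter $\cdot$
quasiminimal set $\cdot$ boxing inequality $\cdot$ area minimising
hypersurface.

\section{Introduction}

In the whole paper, \emph{$m$ and $n$ are integers with $2\le m<n$}.

\begin{introdef}
If $A$ is a compact subset of $\R^n$ and $a,x\in A$, then $\sigma(a,x)$
denotes the least length of a path in $A$ from $a$ to $x$; it is $\infty$ if
there is no such path of finite length. The supremum of $\sigma$ is the
\emph{geodesic diameter} of $A$. For $B\subset A$, we let
$\sigma(a,B)=\inf_{b\in B}\sigma(a,b)$.
\end{introdef}

U.\ Menne and C.\ Scharrer \cite{MS} obtained the first a priori bounds for
the geodesic diameter of $m$ dimensional solutions of Plateau's problem. They
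assume that the boundary $B$ is a connected submanifold of class $2$, and
their bounds involve $\int_B|\mathbf h(B,\cdot)|^{m-2}\ud\Haus^{m-1}$, where
$\mathbf h$ is the mean curvature. By P.\ Topping's inequality \cite{Top08},
this integral controls the geodesic diameter of $B$. For $m\ge3$, it can be
arbitrarily much larger. In \cite[Question 3]{MS}, it is asked whether, in the
diameter bound for compact immersed submanifolds, the integral may be replaced
by the sum of the geodesic diameters of the boundary components. This is
stated there to be open even for embedded minimal submanifolds. We show that,
for Plateau's problem, the answer depends on the coefficients and on the
codimension.

\subsection{Plateau problems}

The two classes of solutions in our first theorem are recalled in
\ref{set:Reifenberg} and \ref{set:mod}.

\begin{Thm}[see \ref{thm:plateau}]\label{A}
Suppose $B$ is a nonempty compact subset of $\R^n$ and $A$ is either an $m$
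dimensional solution of Reifenberg's problem with boundary $B$, for any
coefficient group, or the support of an $m$ dimensional area minimising chain
modulo $\nu$ whose boundary has support $B$.

Then, for a finite number $\Gamma$ determined by $n$ (and $\nu$), the
following two statements hold.
\begin{enumerate}
\item $\sigma(a,B)\le\Gamma\diam B$ for every $a\in A$.
\item If $B$ has finitely many connected components, with geodesic diameters
$d_1,\dots,d_N$, then the sum of the geodesic diameters of the connected
components of $A$ is at most $\Gamma(d_1+\dots+d_N)$.
\end{enumerate}
\end{Thm}

Here, $\diam$ is the Euclidean diameter, and $\Gamma$ does not depend on $N$.
For Reifenberg's problem, the bound previously known, \cite[Theorem B]{MS},
was a multiple of
\[
\operatorname{reach}(B)^{-m}\,\Haus^{m-1}(B)^{m/(m-1)}
\textstyle\int_B|\mathbf h(B,\cdot)|^{m-2}\ud\Haus^{m-1}.
\]
Theorem \ref{A} dispenses with the reach, the measure, the curvature, the
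smoothness, and the connectedness of $B$. Thin tubes around long arcs in an
$m$ dimensional plane show that (2) is optimal up to the value of $\Gamma$.

For integer coefficients, the proof of Theorem \ref{A} breaks down because
multiplicities are unbounded. In codimension one, the estimate survives for
another reason.

\begin{Thm}[see \ref{thm:hyper}]\label{B}
Suppose $m\ge3$, $0\ne S\in\mathbf I_m(\R^{m+1})$ is area minimising,
$A=\spt S$, and $B=\spt\partial S$.

Then, for a finite number $\Gamma$ determined by $m$, there holds
\[
\sigma(a,B)\le\Gamma\diam B\quad\text{for every $a\in A$}.
\]
In particular, if $B$ is connected, the geodesic diameter of $A$ is at most
$2\Gamma+1$ times that of $B$.
\end{Thm}

In codimension one, this supersedes \cite[Theorem A]{MS}. For $m\le6$, it can
also be deduced from the curvature estimates given by the stable Bernstein
theorem, whose last case was settled by H.\ Hong, H.\ Li, and G.\ Wang
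\cite{HLW26}. For $m\ge7$, those estimates are false and $A$ may be singular.
Vanishing mean curvature alone does not bound the distance to the boundary, as
is shown by the complete bounded minimal immersions of N.\ Nadirashvili
\cite{Nad96} and N.\,M.\ Møller \cite{Mol26}.

\begin{Thm}[see \ref{thm:example}]\label{C}
Suppose $m\ge4$ is even, $n\ge m+2$, and $R<\infty$.

Then, there exists a smooth, compact, connected, oriented $m$ dimensional
submanifold-with-boundary of $\R^n$ which is area minimising as an integral
current, has geodesic diameter at least $R$, and has a connected boundary of
geodesic diameter at most $1$.
\end{Thm}

Hence, the answer to \cite[Question 3]{MS} is negative in general. The
examples are algebraic. They are derived from J.\ Globevnik's solution
\cite{Glo15} of P.\ Yang's problem; what has to be added is the control of the
boundary. Our methods leave two cases for integral currents undecided.

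\begin{question}
Does Theorem \ref{A}\,(2) hold in the setting of Theorem \ref{B}, with
$\Gamma$ independent of $N$? Does Theorem \ref{C} hold for odd $m\ge3$?
\end{question}

\subsection{The general result for quasiminimal sets}

Theorem \ref{A} uses only the following global form of a condition of
F.\ Almgren \cite{Alm76}. In particular, it extends to anisotropic integrands
which are bounded above and below.

\begin{hypotheses}[Quasiminimality]
Suppose $B\subset A$ are nonempty compact subsets of $\R^n$, the measure
$\mu=\Haus^m\restrict(A\setminus B)$ is finite,
$A\setminus B\subset\spt\mu$, $1\le\kappa<\infty$, and
\[
\Haus^m(W)\le\kappa\,\Haus^m(\psi[W]),\quad\text{where }
W=\{x\in A:\psi(x)\ne x\},
\]
for every Lipschitzian $\psi:\R^n\to\R^n$ which equals the identity near $B$.
\end{hypotheses}

\begin{Thm}[see \ref{thm:boxing}]\label{D}
Suppose the Hypotheses hold, $0<k\le m-1$, and $B$ is covered by finitely many
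closed $\sigma$ balls of $A$ with positive radii $r_j$.

Then, $A$ is covered by finitely many closed $\sigma$ balls whose radii $R_i$
satisfy $\sum_iR_i^k\le\Gamma^k\sum_jr_j^k$, where $\Gamma$ is determined by
$n$ and $\kappa$.
\end{Thm}

For domains in $\R^m$, the Euclidean distance, and $k=m-1$, this is
W.\ Gustin's boxing inequality \cite{Gus60}. Y.\ Liokumovich, B.\ Lishak,
A.\ Nabutovsky, and R.\ Rotman \cite{LLNR22} construct \emph{some} filling of
controlled Hausdorff content. Theorem \ref{D} controls the content of the
area minimising filling itself, measured in its own geodesic distance.

\subsection{The challenges and their resolution}

Lower density bounds turn a long geodesic into a large area; this is the
mechanism of \cite{Top08} and \cite{MS}. However, the diameter of $B$ does not
bound the area of $A$. Moreover, $B$ may come close to every point of a ball,
so that comparison in Euclidean balls is of no use.

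For quasiminimal sets, we localise the projections of H.\ Federer and
W.\ Fleming by functions of the geodesic distance. Sheets projected onto the
same face are counted only once. This yields an inequality, \ref{lem:sob}\,(2),
which has no analogue for stationary varifolds. It gives upper density bounds
outside a suitable cover of $B$, at all scales (see \ref{lem:upper}). These
bounds show that the small balls of the cover are negligible in the
differential inequality for the lower density (see \ref{lem:lower}).

For integral hypersurfaces, we use no a priori area bound. We pick a point at
which $A$ almost lies on one side of a hyperplane, and we propagate flatness
from each scale to the next (see \ref{lem:double}). Green's function detects
the flat sheet through that point. Stability then prevents any other part of
$A$ from being attached to this sheet by thin necks (see \ref{lem:gap}).

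\section{Notation}\label{sec:notation}

\paragraph{Basic sources} For currents and rectifiable sets, we refer to
\cite{Fed69}. The gradient $\nabla$ is taken along the set under
consideration. We abbreviate $\cut t=\min\{1,\max\{0,t\}\}$ and
$t^+=\max\{0,t\}$. Unless stated otherwise, $C$ denotes finite numbers
determined by $n$.

\paragraph{Distances} A metric $\varrho$ on a compact set $A\subset\R^n$, with
values in $[0,\infty]$, is called \emph{admissible} if $\varrho(x,y)\ge|x-y|$
and, for some $\delta>0$, equality holds whenever $|x-y|\le\delta$.
Truncations of $\varrho(\cdot,c)$ are then Lipschitzian for the Euclidean
metric, with local Lipschitz constant at most $1$.

The main example is $\sigma_\delta$, the infimum of the lengths of finite
chains in $A$ with steps of length at most $\delta$. As $\delta\downarrow0$,
$\sigma_\delta$ increases to $\sigma$, and finite values of $\sigma$ are
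attained by paths, see \cite[6.3]{Men16b}. Therefore, closed $\sigma$ balls
are compact and path-connected, and $\sigma_\delta(a,B)\to\sigma(a,B)$ for
compact $B\subset A$.

\section{Sobolev-type inequalities}

This section contains our only use of competitors. Under the Hypotheses,
$A\setminus B$ is countably $(\Haus^m,m)$ rectifiable by
\cite[II.3\,(9)]{Alm76}; see also \cite{DS00}.

\begin{lemma}\label{lem:sob}
Suppose the Hypotheses hold and $f:A\to[0,1]$ is Lipschitzian with $f|B=0$.

Then, for some $1\le\gamma<\infty$ determined by $n$ and $\kappa$, the
following two statements hold.
\begin{enumerate}
\item $\mu\{f=1\}\le\gamma\,(\mu\{f>0\})^{1/m}\int|\nabla f|\ud\mu$.
\item If $\{f>0\}$ lies in a Euclidean ball of radius $r$ and $0<s\le r$, then
\[
\mu\{f=1\}\le\gamma\big(s\textstyle\int|\nabla f|\ud\mu+s^{m-n}r^n\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, we assume $2\binom nm\mu\{f>0\}=1$ in case (1) and $s=1$ in case
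(2). Let $k=m-1$ and $E=0$ in case (1); let $k=m$ and $E=r^n$ in case (2). We
will show $\mu\{f=1\}\le C\kappa(\int|\nabla f|\ud\mu+E)$.

For $x\in\R^n$, write $x=z+y$ with $z\in(\mathbf Z+\frac12)^n$ and
$|y_i|\le\frac12$. Let $u(x)$ be the $(k+1)$-th smallest of
$|y_1|,\dots,|y_n|$. On $\{u>0\}$, define $P$ by
\[
P(x)_i=z_i+\frac{y_i}{2\max\{|y_i|,u(x)\}}.
\]
This does not depend on the choice of $z$. The map $P$ takes values in the $k$
skeleton of the unit lattice, moves points by at most $\sqrt n$, and has local
Lipschitz constant at most $C/u$. For $a\in[0,1]^n$, let $P_a(x)=P(x+a)-a$.
The set of $a$ with $u(x+a)<t$ has measure at most $Ct^{k+1}$, hence
\begin{equation}\label{eq:average}
\textstyle\int_{[0,1]^n}u(x+a)^{-k}\ud a\le C\quad\text{for $x\in\R^n$}.
\end{equation}

Given an integer $N\ge2$, choose $i\in\{1,\dots,N-1\}$ such that
$\varphi=\cut{Nf-i}$ and $T=\{0<\varphi<1\}$ satisfy
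\begin{equation}\label{eq:layer}
\textstyle\int_T(1+|\nabla\varphi|)\ud\mu
\le(N-1)^{-1}\big(\mu(A)+N\int|\nabla f|\ud\mu\big).
\end{equation}
The compact set $Z=\{f\ge i/N\}$ does not meet $B$. Considering the
projections onto $k+1$ coordinates, we see that the set of $a\in[0,1]^n$ for
which $Z+a$ meets $\{u=0\}$ has measure at most
$\binom n{k+1}\Haus^{k+1}(Z)\le\frac12$. By \eqref{eq:average}, we can choose
$a$ outside this set with
\[
\textstyle\int_Tu(x+a)^{-k}(1+|\nabla\varphi|)\ud\mu\,x
\le C\int_T(1+|\nabla\varphi|)\ud\mu.
\]
Then, $P_a|Z$ is Lipschitzian and $\Haus^m(P_a[Z])\le CE$.

Let $\psi(x)=x+\varphi(x)(P_a(x)-x)$ on $Z$ and $\psi(x)=x$ on
$A\setminus Z$. This map is Lipschitzian, and it has a Lipschitzian extension
to $\R^n$ which is the identity near $B$. Almost everywhere on $T$, its
tangential differential is the sum of $(1-\varphi)$ times the inclusion, of
$\varphi\,\mathrm DP_a$, and of a map of rank at most one and norm at most
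$C|\nabla\varphi|$. The rank of $\mathrm DP_a$ is at most $k$ almost
everywhere; for $k=m-1$, this follows from the area formula. Expanding the
minors, we bound the Jacobian of $\psi$ by
$Cu(x+a)^{-k}(1+|\nabla\varphi|)$. Every point of $\{\varphi=1\}$ lies in
$W=\{x\in A:\psi(x)\ne x\}$ or in $P_a[Z]$. Thus,
\begin{align*}
\mu\{f=1\}&\le\kappa\Haus^m(\psi[T])+(\kappa+1)\Haus^m(P_a[Z])\\
&\le C\kappa\big(\textstyle\int_T(1+|\nabla\varphi|)\ud\mu+E\big).
\end{align*}
We insert \eqref{eq:layer} and let $N\to\infty$.
\end{proof}

\begin{remark}
The maps $P$ and the averaging are those of the deformation theorem, see
\cite[4.2.6--4.2.9]{Fed69}. In Euclidean balls disjoint from $B$, their use
for density bounds is classical, see \cite{Alm76,DS00}.
\end{remark}

\section{Example}

Here, we prove Theorem \ref{C}. The construction is independent of the other
sections.

\begin{lemma}\label{lem:fermat}
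Suppose $N\ge3$ and $k\ge1$ are integers.

Then, $\{z\in\mathbf C^N:|z|=1,\ \sum_jz_j^k=0\}$ has geodesic diameter at
most a finite number determined by $N$.
\end{lemma}

\begin{proof}
Let $\Pi=\{w\in\mathbf C^N:\sum_jw_j=0\}$ and denote the maximum norm by
$|\cdot|_\infty$. Consider a segment in $\Pi$ on which
$(2N)^{-1/2}\le|w|_\infty\le1$. It can be lifted through
$z\mapsto(z_1^k,\dots,z_N^k)$, starting at any preimage of its initial point.
Where a coordinate vanishes, the branch of its root may be changed freely.
Along the segment, each $|w_j|$ has at most two intervals of monotonicity, and
$\arg w_j$ varies by at most $\pi$. So the lift has length at most $N(2+\pi)$.
It stays in $\{|z|\ge(2N)^{-1/2}\}$, where radial projection onto the sphere
is Lipschitzian. Hence, it suffices to join any two points of the cone
$\{\sum_jz_j^k=0\}$ with $|z|_\infty=1$ by eight such lifts.

Let $w^0=(1,-1,0,\dots,0)$. Given $w\in\Pi$ with $|w|_\infty=1$, choose
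$w'\in\Pi$ with $|w'|_\infty=1$ which is real-orthogonal to $w$ and $w^0$. The
segments from $w$ to $w'$ and from $w'$ to $w^0$ are of the above kind. Thus,
two lifts lead to a preimage $(\alpha,\beta,0,\dots,0)$ of $w^0$. Going from
$w^0$ to $(0,-1,1,0,\dots,0)$ and back replaces $\alpha$ by any other $k$-th
root of $1$. Going to $(1,0,-1,0,\dots,0)$ and back replaces $\beta$ by any
other $k$-th root of $-1$.
\end{proof}

\begin{theorem}\label{thm:example}
Suppose $N\ge3$ and $R<\infty$.

Then, there is a smooth algebraic hypersurface of $\mathbf C^N$ whose
intersection $A$ with $\{|z|\le4\sqrt N\}$ is a connected
submanifold-with-boundary of geodesic diameter at least $R$, whereas the
geodesic diameter of $\partial A$ is at most a finite number determined by
$N$.
\end{theorem}

\begin{proof}
By \cite{Glo15}, there is a holomorphic function $f$ on the open unit ball
which is unbounded on every path of finite length ending on the unit sphere.
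We may assume $f(0)=0$. By the Arzelà-Ascoli theorem, there is $r<1$ such that
every path in $\{|f|\le2\}$ from $0$ to $\{|z|=r\}$ is longer than $R$.
Therefore, a Taylor polynomial $P$ of $f(r\,\cdot)$ of high degree satisfies
$P(0)=0$, and every path in $\{|z|\le1,\ |P|\le1\}$ from $0$ to the unit
sphere is longer than $R$.

For large $k$, let $F(z)=\sum_j(z_j/2)^k$. By Sard's theorem, there is a
complex linear form $\ell$ of norm at most $\frac12$ such that $0$ is a
regular value of $F+P+\ell$. Define
\[
H_t=F+t(P+\ell),\quad \Sigma=\{|z|=4\sqrt N\},\quad L_t=\Sigma\cap\{H_t=0\}
\quad\text{for $0\le t\le1$}.
\]
In this proof, $c>0$ and $C$ may depend on $P$ but not on $k$. On $\Sigma$,
the function $\omega=\max_j|z_j/2|^k$ satisfies $\omega\ge2^k$, and, for large
$k$,
\[
ck\omega\le|\mathrm DH_t|\le Ck\omega,\qquad|\mathrm D^2H_t|\le Ck^2\omega.
\]
On $L_t$, we have $|F|\le C$, so Euler's identity yields
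$|\mathrm DH_t(z)z|\le Ck$. The complex linear form $\mathrm DH_t(z)$
consequently has norm at least $ck\omega$ on the complex orthogonal complement
of $z$. That is, both singular values of the differential of $H_t|\Sigma$ are
at least $ck\omega$ along $L_t$.

It follows that $L_t$ is a smooth isotopy in $\Sigma$, with second fundamental
form at most $Ck$ and normal velocity at most $C/(k\omega)$. The normal flow
from $L_0$ to $L_1$ changes lengths by a factor of at most
$\exp(C2^{-k})\le2$. By \ref{lem:fermat}, the geodesic diameter of $L_1$ is
bounded in terms of $N$.

The set $A=\{|z|\le4\sqrt N,\ H_1=0\}$ is a submanifold with boundary $L_1$.
Each of its components meets $L_1$ by the maximum principle, so $A$ is
connected. Finally, $0\in A$ and $|P|\le\frac12+N2^{-k}\le1$ on
$A\cap\{|z|\le1\}$, whence $\sigma(0,L_1)\ge R$.
\end{proof}

\begin{remark}
Complex submanifolds are area minimising, see \cite[5.4.19]{Fed69}. Theorem
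\ref{C} follows by taking $N=m/2+1$ and rescaling.
\end{remark}

\section{Density bounds}

In this section, we derive upper and lower density bounds which are
insensitive to small parts of the boundary.

\begin{setting}\label{set:cover}
Suppose the Hypotheses hold, $\varrho$ is an admissible metric on $A$, and
$D(x,r)=\{y\in A:\varrho(x,y)\le r\}$. Suppose $B$ is covered by finitely many
balls $D(c_i,s_i)$, $i\in I$, with $0<s_i<\infty$, and
\begin{equation}\label{eq:packing}
\sum\{s_i^{m-1}:\varrho(x,c_i)\le R,\ s_i\le R\}\le(2R)^{m-1}
\quad\text{for $x\in A$, $R>0$}.
\end{equation}
For $J\subset I$ and $r>0$, we define (with $\eta_\varnothing=1$)
\begin{gather*}
\eta_J=\min_{i\in J}\cut{\varrho(\cdot,c_i)/s_i-2},\\
X(r)=\{x\in A:\varrho(x,c_i)>s_i+\min\{r,s_i\}\text{ for all }i\in I\},\\
Y_i=X(s_i/2)\cap D(c_i,3s_i).
\end{gather*}
For $\mu$ almost every $x$ with $0<\eta_J(x)<1$, an index $i\in J$ attaining
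the minimum satisfies $\varrho(x,c_i)<3s_i$ and $|\nabla\eta_J(x)|\le1/s_i$.
Almost everywhere else, $\nabla\eta_J=0$.
\end{setting}

\begin{lemma}\label{lem:upper}
Suppose the situation is as in \ref{set:cover} and $r_0=\min_is_i/2$.

Then, for a finite number $K$ determined by $n$ and $\kappa$, there holds
\[
\mu(X(r)\cap D(a,6r))\le Kr^m\quad\text{for $a\in A$ and $r\ge r_0$};
\]
in particular, $\mu(Y_i)\le Ks_i^m$ for $i\in I$.
\end{lemma}

\begin{proof}
Let $K$ be the least number for which the inequality holds. It is finite since
$\mu$ is finite; we have to bound it. Let $\theta=20^{1-m}/8$, fix $a$ and
$r$, and define
\begin{gather*}
J=\{i:s_i<\theta r\},\qquad\eta=\eta_J,\\
g=\min\big(\{7r-\varrho(\cdot,a)\}\cup
\{(\varrho(\cdot,c_i)-s_i)/\theta:i\notin J\}\big),\\
v(t)=\mu\{g\ge t,\ \eta>0\},\qquad Y=\{g\ge r/2,\ 0<\eta<1\}.
\end{gather*}
On $X(r)\cap D(a,6r)$, we have $g\ge r$ and $\eta>0$. Thus, it suffices to
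estimate $v(r)$.

Suppose $x\in Y$, $i\in J$, and $\varrho(x,c_i)<3s_i$. Then,
$\varrho(a,c_i)\le10r$. Moreover, $x\in Y_i$, because $\varrho(x,c_j)>2s_j$
for $j\in J$ and $\varrho(x,c_j)-s_j\ge\theta r/2>s_i/2$ for $j\notin J$. From
$\mu(Y_i)\le Ks_i^m$ and \eqref{eq:packing} with $R=10r$, we obtain
\begin{equation}\label{eq:small}
\mu(Y)\le Kr^m/8,\qquad\theta r\textstyle\int_Y|\nabla\eta|\ud\mu\le Kr^m/8.
\end{equation}

For $j=0,1,2,\dots$, let $t_j=(1+2^{-j})r/2$, $\tau_j=t_j-t_{j+1}$, and
$f=\eta\,\cut{(g-t_{j+1})/\tau_j}$. The function $f$ vanishes on each
$D(c_i,s_i)$, hence on $B$. It also vanishes outside the Euclidean ball of
radius $7r$ about $a$, and
\[
v(t_j)\le\mu\{f=1\}+\mu(Y),\qquad
\textstyle\int|\nabla f|\ud\mu
\le\int_Y|\nabla\eta|\ud\mu+v(t_{j+1})/(\theta\tau_j).
\]
We apply \ref{lem:sob}\,(2) with $s=2^{-n-1}\theta\tau_j/\gamma$ and use
\eqref{eq:small} to get
\[
v(t_j)\le2^{-n-1}v(t_{j+1})+Kr^m/4+C'2^{jn}r^m,
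\]
where $C'$ is determined by $n$ and $\kappa$. As $v$ is bounded, iteration
yields $v(r)\le(K/2+2C')r^m$. Therefore, $K\le4C'$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose the situation is as in \ref{set:cover} and $a\in A$.

Then, for a number $\varepsilon>0$ determined by $n$ and $\kappa$, there
exists $0<R<\infty$ with
\[
\sum\{s_i^{m-1}:\varrho(a,c_i)\le R\}>(\varepsilon R)^{m-1}.
\]
\end{lemma}

\begin{proof}
Let $c=1/(4m\gamma)$ and choose $0<\varepsilon\le\frac16$ such that
\[
4K(2\varepsilon)^m\le c^m,\qquad4\gamma K(2\varepsilon)^{m-1}\le c^{m-1}.
\]
Assume there is no such $R$. Then, $s_i\le\varepsilon\varrho(a,c_i)$ for all
$i$. Hence, $a\notin B$, and $\eta=\eta_I$ equals $1$ near $a$. For $t>0$,
define
\begin{gather*}
v(t)=\mu(D(a,t)\cap\{\eta>0\})>0,\\
e_1(t)=\mu(D(a,t)\cap\{0<\eta<1\}),\qquad
e_2(t)=\textstyle\int_{D(a,t)}|\nabla\eta|\ud\mu.
\end{gather*}
Both $e_1$ and $e_2$ vanish for small $t$. We have
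$\{\eta>0\}\cap D(c_i,3s_i)\subset Y_i$. If $Y_i$ meets $D(a,t)$, then
$\varrho(a,c_i)\le t+3s_i$, so that $\varrho(a,c_i)\le2t$ and
$s_i\le2\varepsilon t$. Our assumption and \ref{lem:upper} therefore give
\[
e_1(t)\le K(2\varepsilon t)^m,\qquad e_2(t)\le K(2\varepsilon t)^{m-1}.
\]
Applying \ref{lem:sob}\,(1) to $\eta\,\cut{(t+\tau-\varrho(a,\cdot))/\tau}$
and letting $\tau\downarrow0$, we find
\[
v-e_1\le\gamma v^{1/m}(v'+e_2)\quad\text{almost everywhere}.
\]
Consequently, $(v^{1/m})'\ge2c$ at almost all $t$ at which either
$e_1=e_2=0$ or $v(t)\ge(ct)^m$. Since $v$ is nondecreasing, we infer
$v(t)\ge(2ct)^m$ on some interval $(0,T]$. Then, $v(t)\ge(ct)^m$ on $(0,2T]$,
and so $v(t)\ge(2ct)^m$ on $(0,2T]$. By induction, $v$ is unbounded. This
contradicts the finiteness of $\mu$.
\end{proof}

\begin{remark}
The alternative between area growth and a large maximal function is modelled
on \cite[Lemma 1.2]{Top08} and its varifold version in \cite{MS}. The radii of
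the cover take the place of the mean curvature.
\end{remark}

\section{Geodesic diameter}

We now remove the condition \eqref{eq:packing} and pass to the geodesic
distance. Throughout this section, $\Lambda=1+1/\varepsilon$, with
$\varepsilon$ as in \ref{lem:lower}.

\begin{lemma}\label{lem:merge}
Suppose the Hypotheses hold, $\varrho$ is admissible, $B$ is covered by the
closed $\varrho$ balls with centres $b_j$ and radii $0<r_j<\infty$,
$j=1,\dots,N$, and $a\in A$.

Then, there exists a nonempty subset $J$ of $\{1,\dots,N\}$ such that
\[
\varrho(a,b_j)\le R_J\quad\text{for $j\in J$},\qquad\text{where }
R_J=\Lambda\big(\textstyle\sum_{j\in J}r_j^{m-1}\big)^{1/(m-1)}.
\]
\end{lemma}

\begin{proof}
If \eqref{eq:packing} fails for some $x$ and $R$, then at least two balls
occur in the sum. They are contained in $D(x,2R)$, and we replace them by this
single ball. After finitely many steps, we reach a cover as in
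\ref{set:cover}. By induction, its balls $D(c_i,s_i)$ are associated with
disjoint sets $J_i$ of original indices such that
\[
b_j\in D(c_i,s_i)\quad\text{for $j\in J_i$},\qquad
s_i^{m-1}\le\textstyle\sum_{j\in J_i}r_j^{m-1}.
\]
Take $R$ from \ref{lem:lower}, and let $J$ be the union of those $J_i$ for
which $\varrho(a,c_i)\le R$. Then, $\varepsilon R$ and the corresponding $s_i$
are at most $R_J/\Lambda$. For $j\in J_i\subset J$, it follows that
$\varrho(a,b_j)\le R+s_i\le R_J$.
\end{proof}

\begin{theorem}\label{thm:boxing}
Suppose the Hypotheses hold.

Then, $\sigma(a,B)\le\Lambda\diam B$ for $a\in A$, and Theorem \ref{D} holds
with $\Gamma=3\Lambda$.
\end{theorem}

\begin{proof}
For the first statement, define $\varrho$ like $\sigma_\delta$, but also allow
steps of any length between two points of $B$. This metric is admissible.
Whenever $b\in B$ and $r>\diam B$, the $\varrho$ ball of radius $r$ about $b$
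contains $B$. Stopping chains at their first point in $B$ and using
\ref{lem:merge}, we get $\sigma_\delta(a,B)\le\varrho(a,b)\le\Lambda r$. We
let $\delta\downarrow0$ and $r\downarrow\diam B$.

For the second statement, denote the centres of the given balls by $b_j$.
Since $\sigma_\delta\le\sigma$, \ref{lem:merge} applies to every
$\sigma_\delta$. For fixed $a$, one set $J(a)$ occurs for a sequence
$\delta\downarrow0$. Hence, $\sigma(a,b_j)\le R_{J(a)}$ for $j\in J(a)$.

Go through the finitely many sets $J(a)$ in the order of decreasing
$R_{J(a)}$, and select each one that is disjoint from those selected before.
For every selected $J$, fix a point $a_J$ with $J(a_J)=J$. Any $J(a)$ meets a
selected $J$ with $R_J\ge R_{J(a)}$, so that $\sigma(a,a_J)\le2R_J$. The balls
of radius $3R_J$ about the points $a_J$ thus cover $A$. Finally, $k\le m-1$
gives $R_J^k\le\Lambda^k\sum_{j\in J}r_j^k$, and the selected sets are
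disjoint.
\end{proof}

\begin{corollary}\label{cor:diameter}
Suppose the Hypotheses hold and $B$ has finitely many connected components,
with geodesic diameters $d_1,\dots,d_N$.

Then, the sum of the geodesic diameters of the connected components of $A$ is
at most $6\Lambda(d_1+\dots+d_N)$.
\end{corollary}

\begin{proof}
Assuming that all $d_j$ are finite, we apply \ref{thm:boxing} with $k=1$ and
any $r_j>d_j$. The resulting balls are compact and path-connected, and there
are finitely many of them. The components of $A$ therefore correspond to the
components of their intersection graph. The geodesic diameter of each
component is at most twice the sum of the radii of its balls.
\end{proof}

\section{Propagation of flatness}

This section prepares the proof of Theorem \ref{B}. We collect the known facts
needed (see \ref{set:hyper}), draw three consequences of stability (see
\ref{lem:cacc}, \ref{lem:tilt}, and \ref{lem:gap}), and combine them in
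\ref{lem:double}.

\begin{setting}\label{set:hyper}
Suppose $m$, $S$, $A$, and $B$ are as in Theorem \ref{B}. Let $M$ be the set
of points of $A\setminus B$ near which $A$ is a smooth hypersurface, and let
$\II$ be the second fundamental form of $M$. Integrals and norms refer to the
finite measure $\mu=\Haus^m\restrict M$, and $2^*=2m/(m-2)$.
\begin{enumerate}
\item Near each point of $A\setminus B$, the set $A$ is the support of an
oriented boundary of least area. The minimal hypersurface $M$ is orientable
and dense in $A\setminus B$. If $O\subset A\setminus B$ is connected and
relatively open, then $O\cap M$ is connected. See \cite[4.5.17,
5.4.15]{Fed69}, \cite{Sim87}, and \cite[Theorem A]{Ilm96}.

\item For Lipschitzian $\varphi$ with compact support in $M$, stability and
the Sobolev inequality \cite{MiS73} give
\[
\textstyle\int|\II|^2\varphi^2\le\int|\nabla\varphi|^2,\qquad
\|\varphi\|_{2^*}^2\le C\int|\nabla\varphi|^2.
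\]

\item For $x\in A$, let $\rho(x)$ be the supremum of all $r\ge0$ such that the
open Euclidean ball of radius $r$ about $x$ meets $A$ only in points of $M$
with $r|\II|\le1$. The function $\rho$ is bounded, has Lipschitz constant at
most $1$, and is positive exactly on $M$. J.\ Cheeger and A.\ Naber
\cite{CN13} proved that $\rho^{-q}$ is summable on compact subsets of
$A\setminus B$ for $q<7$. We use $q=4$.

\item If $x\in A\setminus B$, then $\sigma(x,y)\to0$ as $y\to x$ in $A$, see
\cite[6.14]{Men16a} and \cite[6.8\,(1)]{Men16b}.

\item There is $0<k_0\le1/(2m)$, determined by $m$, such that
$x\in A\setminus B$ belongs to $M$ whenever a tangent cone at $x$ lies in
$\{y:y\cdot e\ge-k_0|y|\}$ for a unit vector $e$. Otherwise, singular
minimising boundary cones would converge to one lying in a half-space, hence
to a hyperplane, contrary to De Giorgi's regularity theorem.
\end{enumerate}

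The functions $\zeta_\tau=\cut{\rho/\tau-1}$ have compact support in $M$. By
(3),
\begin{equation}\label{eq:zeta}
\textstyle\int_Z\rho^{-2}|\nabla\zeta_\tau|^2\to0\quad
\text{as $\tau\downarrow0$, for compact $Z\subset A\setminus B$}.
\end{equation}
For relatively open $O\subset A\setminus B$, a \emph{test function in $O$}
means a bounded, locally Lipschitzian function on $M$ vanishing outside a
compact subset of $O$. By \eqref{eq:zeta}, the inequalities in (2) extend to
test functions.

We fix $p\in A\setminus B$ and a unit vector $e$, and we write
\[
h(x)=(x-p)\cdot e,\qquad g=|\nabla h|,\qquad U(r)=\{x\in A:\sigma(p,x)<r\}.
\]
For $r<\sigma(p,B)$, the set $U(r)$ is connected and, by (4), relatively open.
Its closure lies in the compact subset $\{\sigma(p,\cdot)\le r\}$ of
$A\setminus B$. Moreover, $|\nabla\sigma(p,\cdot)|\le1$ on $U(r)\cap M$. All
cut-off functions below are functions of $\sigma(p,\cdot)$.
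\end{setting}

\begin{lemma}\label{lem:cacc}
Suppose $O\subset A\setminus B$ is relatively open, $w\ge0$ is locally
Lipschitzian on $O\cap M$ and smooth where positive, $\rho w$ is bounded on
compact subsets of $O$, $F_1$ and $F_2$ are nonnegative Borel functions, and
\[
w\Delta w\ge-\big(1-\tfrac1{4m}\big)|\II|^2w^2+F_1-F_2\quad\text{on $\{w>0\}$}.
\]

Then, every test function $\varphi$ in $O$ satisfies
\[
\|\varphi w\|_{2^*}^2+\textstyle\int_{\{w>0\}}F_1\varphi^2
\le C\int w^2|\nabla\varphi|^2+C\int_{\{w>0\}}F_2\varphi^2.
\]
In particular, if $v$ is harmonic on $O\cap M$ and bounded on compact subsets
of $O$, then
\begin{equation}\label{eq:bochner}
\big\|\varphi|\nabla v|\big\|_{2^*}^2
\le C\textstyle\int|\nabla v|^2|\nabla\varphi|^2.
\end{equation}
\end{lemma}

\begin{proof}
First, let $\varphi$ have compact support in $M$. We integrate
$\varphi^2(w-t)^+\Delta w$ by parts and let $t\downarrow0$. This gives
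\[
\textstyle\int|\nabla(\varphi w)|^2\le\int w^2|\nabla\varphi|^2
+(1-\frac1{4m})\int|\II|^2\varphi^2w^2+\int_{\{w>0\}}(F_2-F_1)\varphi^2,
\]
and we apply \ref{set:hyper}\,(2) to $\varphi w$. In general, we replace
$\varphi$ by $\varphi\zeta_\tau$ and use \eqref{eq:zeta} and Fatou's lemma.

Since $\II$ is trace-free, the Ricci curvature of $M$ is at least
$-\frac{m-1}m|\II|^2$. For $w=|\nabla v|$, Bochner's formula and the refined
Kato inequality yield
\begin{equation}\label{eq:kato}
w\Delta w\ge\tfrac1{m-1}|\nabla w|^2-\tfrac{m-1}m|\II|^2w^2
\quad\text{on $\{w>0\}$}.
\end{equation}
The gradient estimate \cite{CY75}, on balls of radius at most $\rho/2$, bounds
$\rho w$ on compact subsets of $O$. Thus, \eqref{eq:bochner} follows.
\end{proof}

\begin{lemma}\label{lem:tilt}
In the situation of \ref{set:hyper}, the following three statements hold.
\begin{enumerate}
\item $\int|\II|^2\varphi^2\le C\int g^2|\nabla\varphi|^2$ for all test
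functions $\varphi$ in $A\setminus B$.
\item If $2r<\sigma(p,B)$ and $r^{-m}\int_{U(2r)}g^2$ is less than a positive
number determined by $m$, then $g\le k_0$ on $U(r)\cap M$.
\item If $r<\sigma(p,B)$ and $g\le k_0$ on $U(r)\cap M$, then $U(r)\subset M$.
Moreover, $U(r)$ contains a smooth graph of slope at most $1$ over the open
ball of radius $3r/4$ about $p$ in $p+e^\perp$, and this graph contains
$U(3r/4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component $v$ of the unit normal in direction $e$ satisfies $g^2=1-v^2$,
$\Delta v=-|\II|^2v$, and $|\nabla v|^2\le\frac{m-1}m|\II|^2g^2$. Where $g>0$,
we deduce
\[
g\Delta g=v^2|\II|^2-|\nabla v|^2/g^2\ge(\tfrac1m-g^2)|\II|^2.
\]
For $0\le k\le\frac1{2m}$ and $w=(g-k)^+$, it follows that, on $\{w>0\}$,
\[
w\Delta w\ge-|\II|^2w^2+\frac{|\II|^2w}{2mg}
\ge-\big(1-\tfrac1{4m}\big)|\II|^2w^2+\frac{|\II|^2w}{4mg}.
\]
So \ref{lem:cacc} applies. The case $k=0$ gives (1), as $\II=0$ almost
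everywhere on $\{g=0\}$.

For (2), assume $r=1$ and let
$E_j=\int_{U(1+2^{-j})}((g-(1-2^{-j})k_0)^+)^2$. By \ref{lem:cacc} and the
inequalities of Hölder and Chebyshev, $E_{j+1}\le C\,16^jE_j^{1+2/m}$. Hence,
$E_j\to0$ if $E_0$ is small.

For (3), consider a tangent cone at a point of $U(r)$. Its regular part is a
smooth limit, so $g\le k_0$ there. The position vector $y$ is tangent to the
cone, whence $|y\cdot e|\le k_0|y|$. By \ref{set:hyper}\,(5), $U(r)\subset M$.
On $U(r)$, the singular values of the projection along $e$ are at least
$(1-k_0^2)^{1/2}>\frac34$. Therefore, the radial segments of the stated ball
lift to $U(r)$, starting at $p$, and the lifts form the graph. It is open and
closed in the part of $A$ lying over the ball, so it contains $U(3r/4)$.
\end{proof}

\begin{remark}
Statement (1) is R.\ Schoen's inequality, see \cite{SS81}. Statement (2) and
its proof are an intrinsic version of C.\ Bellettini's iteration \cite{Bel25}.
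\end{remark}

\begin{lemma}\label{lem:gap}
Suppose $2r<\sigma(p,B)$, $u:U(2r)\cap M\to[0,1]$ is locally Lipschitzian, and
\[
X=r^{2-m}\textstyle\int_{U(2r)}|\nabla u|^2+r^{-m}\mu\{0<u<1\}
\]
is less than a positive number determined by $m$.

Then, one of the sets $U(r)\cap\{u>0\}$ and $U(r)\cap\{u<1\}$ has measure at
most $CXr^m$.
\end{lemma}

\begin{proof}
Assume $r=1$. Let $U_j=U(1+2^{-j})\cap M$ and $u_0=u$. Given
$u_j:U_j\to[0,1]$, let
\[
X_j=\textstyle\int_{U_j}|\nabla u_j|^2+\mu\{0<u_j<1\},
\]
and suppose $X_j\le1$. Let $v$ minimise the Dirichlet integral in
$u_j+W^{1,2}_0(U_j)$. Then, $v$ is harmonic, $0\le v\le1$, and
$\int|\nabla v|^2+\int|\nabla(v-u_j)|^2\le X_j$. By the Sobolev inequality,
the set
\[
Z_j=\{0<u_j<1\}\cup\{|v-u_j|\ge\tfrac15\}
\]
has measure at most $CX_j$. It contains $\{\frac15<v<\frac45\}$. We define
$u_{j+1}=\cut{5v-2}$ on $U_{j+1}$ and note that $u_{j+1}=u_j$ outside $Z_j$.

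Take a test function $\varphi$ in $U(1+2^{-j})$ with $0\le\varphi\le1$,
$\varphi=1$ on $U_{j+1}$, and $|\nabla\varphi|\le2^{j+2}$. By
\eqref{eq:bochner} and the Sobolev inequality, the squared $L^{2^*}$ norms of
\[
\varphi|\nabla v|\quad\text{and}\quad
\varphi\,(\min\{v-\tfrac15,\tfrac45-v\})^+
\]
are at most $C4^jX_j$. On $\{0<u_{j+1}<1\}\subset Z_j$, the first function
equals $|\nabla u_{j+1}|/5$ and the second is at least $\frac15$. Hölder's
inequality on $Z_j$ now gives
\[
X_{j+1}\le C4^jX_j^{1+2/m}.
\]
For small $X$, induction yields $X_j\le2^{-mj}X$. Thus, on $U(1)\cap M$, the
functions $u_j$ converge in $W^{1,2}$ to a function with values in $\{0,1\}$
and zero gradient. The limit agrees with $u$ outside $\bigcup_jZ_j$, a set of
measure at most $CX$. It is constant, since $U(1)\cap M$ is connected.
\end{proof}

\begin{remark}
The preceding lemma is a local, quantitative form of the theorem of
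H.-D.\ Cao, Y.\ Shen, and S.\ Zhu \cite{CSZ97} that complete stable minimal
hypersurfaces have one end. The combination of Bochner's formula with
stability goes back to \cite{SY76}. The relative isoperimetric inequality of
E.\ Bombieri and E.\ Giusti \cite{BG72} cannot be used instead, because it
requires a Euclidean ball free of boundary.
\end{remark}

\begin{lemma}\label{lem:double}
There exists $0<\varepsilon<k_0$, determined by $m$, with the following
property. If, in the situation of \ref{set:hyper},
$0<r<\varepsilon\sigma(p,B)$,
\[
h\ge-\varepsilon r\quad\text{on $U(r/\varepsilon)$},\qquad
g\le k_0\quad\text{on $U(r)\cap M$},
\]
then $g\le k_0$ on $U(2r)\cap M$.
\end{lemma}

\begin{proof}
Otherwise, there is a sequence of counterexamples with $p=0$, $r=1$, fixed
$e$, and $\varepsilon\to0$. We omit its index and pass to subsequences freely.
By Harnack's inequality and interior estimates, the graphs given by
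\ref{lem:tilt}\,(3) converge, locally smoothly, to the flat open ball $Q$ of
radius $\frac34$ in $e^\perp$. In view of \ref{lem:tilt}\,(2), it suffices to
prove
\begin{equation}\label{eq:goal}
\textstyle\int_{U(4)}g^2\to0.
\end{equation}

\emph{Step 1: Green's function.} Let $L=\varepsilon^{-1/2}$ and
$\Phi(x)=|x|^{2-m}$. The function $\Phi$ is superharmonic on
$M\setminus\{0\}$. Exhaust $U(L)\cap M$ by smooth relatively compact domains
$\Omega\ni0$. Let $G_\Omega$ be their Dirichlet Green's functions with pole
$0$, normalised by $G_\Omega/\Phi\to1$ at $0$; thus,
$-\Delta G_\Omega=c_m\delta_0$, where $c_m=(m-2)\Haus^{m-1}(\mathbf S^{m-1})$.
By the maximum principle, $G_\Omega\le\Phi$, and $G_\Omega\le(s/2)^{2-m}$
outside $U(s)$ for $0<s\le\frac12$. The increasing limit $G$ obeys the same
bounds.

For $t>0$, we have $\int|\nabla\min\{G_\Omega,t\}|^2=c_mt$. With the Sobolev
inequality, this gives
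\begin{equation}\label{eq:green}
\textstyle\int_{\{G<t\}}|\nabla G|^2\le c_mt,\qquad
\mu\{G>t\}\le Ct^{-m/(m-2)}.
\end{equation}
The function $(h+\varepsilon)(2L-h-\varepsilon)$ is nonnegative on $U(L)$ and
has Laplacian $-2g^2$. Green's representation formula at $0$ yields
\begin{equation}\label{eq:weighted}
\textstyle\int g^2G\le c_m\varepsilon L\to0.
\end{equation}
On the graphs, $G$ converges to a harmonic function $G_\infty$ on
$Q\setminus\{0\}$, locally smoothly. It satisfies $0\le G_\infty\le\Phi$ and
has the same flux as $\Phi$. Hence, $G_\infty-\Phi$ extends harmonically to
$Q$, and $G_\infty>0$.

\emph{Step 2: for $\alpha=\frac{m-1}{m-2}$ and fixed $0<s\le\frac12$, there
holds}
\begin{equation}\label{eq:curv}
\textstyle\int_{U(L/2)\setminus U(s)}|\II|^2G^{2\alpha}\to0.
\end{equation}
Choose a cut-off function $\chi$ which equals $1$ on $U(L/2)\setminus U(s)$,
vanishes on $U(s/2)$ and outside $U(3L/4)$, and satisfies
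$|\nabla\chi|\le2/s$. On $\{\chi>0\}$, the functions $G$ are uniformly
bounded. So are the norms $\|\chi|\nabla G|\|_{2^*}$, by \eqref{eq:bochner}
and \eqref{eq:green}. We apply \ref{lem:tilt}\,(1) to $\chi G^\alpha$ and use
Hölder's inequality to bound the integral in \eqref{eq:curv} by
\[
C\textstyle\int g^2G^{2\alpha}|\nabla\chi|^2
+C\big(\int_{\{\chi>0\}}g^mG^{m/(m-2)}\big)^{2/m}
\big\|\chi|\nabla G|\big\|_{2^*}^2.
\]
Both terms tend to $0$ by \eqref{eq:weighted}.

\emph{Step 3: $G_\infty=\Phi$.} Let $q=(|\nabla G|/(m-2))^{1/\alpha}$, and
define $q_\infty$ likewise. From \eqref{eq:kato}, we obtain
$\Delta q\ge-\frac{m-2}m|\II|^2q$ where $q>0$. Fix $1<\lambda<2$. Since
$q_\infty/G_\infty\to1$ at $0$, the following holds for every sufficiently
small $s$: far along the sequence, $z=q-\lambda G$ is negative on
$U(s)\setminus U(s/2)$.

Define $w=0$ on $U(s)$ and $w=(z^+)^\alpha$ on the rest of $U(L)\cap M$. Then,
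$w$ is locally Lipschitzian and $w\le|\nabla G|$. Where $w>0$, Young's
inequality gives
\[
w\Delta w\ge-\tfrac{m-1}m|\II|^2z^{2\alpha-1}(z+\lambda G)
\ge-\big(1-\tfrac1{4m}\big)|\II|^2w^2-C|\II|^2G^{2\alpha}.
\]
We apply \ref{lem:cacc} with a cut-off function between $U(L/4)$ and $U(L/2)$.
It bounds the squared $L^{2^*}$ norm of $w$ on $U(L/4)$ by
\[
CL^{-2}\textstyle\int_{U(L)\setminus U(s)}|\nabla G|^2
+C\int_{U(L/2)\setminus U(s)}|\II|^2G^{2\alpha}.
\]
This tends to $0$ by \eqref{eq:green} and \eqref{eq:curv}. Letting
$s\downarrow0$ and then $\lambda\downarrow1$, we get $q_\infty\le G_\infty$ on
$Q\setminus\{0\}$. Equivalently, $|\nabla G_\infty^{1/(2-m)}|\le1$. As
$G_\infty^{1/(2-m)}$ tends to $0$ at the origin, it follows that
$G_\infty\ge\Phi$.

\emph{Step 4: conclusion.} Let $\chi=\cut{4\sigma(0,\cdot)-1}$. The quotient
$f_\Omega=G_\Omega/\Phi$ takes values in $[0,1]$, vanishes on
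$\partial\Omega$, and satisfies
$\operatorname{div}(\Phi^2\nabla f_\Omega)=-G_\Omega\Delta\Phi\ge0$ away from
$0$. We multiply by $\chi^2f_\Omega$, integrate by parts, and let $\Omega$
increase. For $f=G/\Phi$, this gives
\[
\textstyle\int\chi^2\Phi^2|\nabla f|^2\le2\int\Phi^2|\nabla\chi|\,|\nabla f|.
\]
The right-hand integrand is supported in the closure of
$U(\frac12)\setminus U(\frac14)$, where $f\to1$ smoothly by Step 3. Since
$\Phi\ge8^{2-m}$ on $U(8)$, the function $\tilde f=1-\chi+\chi f$ satisfies
$\int_{U(8)}|\nabla\tilde f|^2\to0$. Moreover,
$\mu(U(8)\cap\{\tilde f>\frac13\})\le C$ by \eqref{eq:green}.

For each positive integer $N$, there is therefore an interval
$(t,t+\frac1{3N})$ in $(\frac13,\frac23)$ whose preimage under
$\tilde f|U(8)$ has measure at most $C/N$. Let $u=\cut{3N(\tilde f-t)}$, and
let $N$ tend to $\infty$ sufficiently slowly along the sequence. Then,
\ref{lem:gap} applies with $r=4$ and $X\to0$. As $u=1$ on $U(\frac14)$, whose
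measure is bounded below, we conclude
\[
\mu(U(4)\cap\{u<1\})\to0.
\]
On $U(4)\cap\{u=1\}\setminus U(\frac12)$, we have $G\ge4^{2-m}/3$, and
\eqref{eq:weighted} applies. On $U(\frac12)$, we have $g\to0$ uniformly. These
three facts prove \eqref{eq:goal}.
\end{proof}

\begin{remark}
For complete manifolds of nonnegative Ricci curvature, $q\le G$ is
T.\ Colding's gradient estimate \cite{Col12}. A version for complete stable
minimal hypersurfaces, based on the same differential inequality for $q$, is
due to X.\ Cabré, G.\ Catino, L.\ Mari, P.\ Mastrolia, and A.\ Roncoroni
\cite{CCMMR26}. Step 3 is a local integral variant of it.
\end{remark}

\section{Plateau problems}

It remains to verify the Hypotheses for the two classes in Theorem \ref{A} and
to deduce Theorem \ref{B} from \ref{lem:double}.

\begin{setting}\label{set:Reifenberg}
Suppose $B\subset\R^n$ is nonempty and compact, $G$ is a commutative group,
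and $L$ is a subgroup of the Čech homology group $\check H_{m-1}(B;G)$. A
compact set $E\supset B$ \emph{spans} $L$ if the inclusion of $B$ into $E$
annihilates $L$. Suppose $\Haus^m(E\setminus B)$ is finite and least among
such sets. We then call
\[
A=B\cup\spt\big(\Haus^m\restrict(E\setminus B)\big)
\]
a \emph{solution of Reifenberg's problem}. In the setting of
\cite[Theorem B]{MS} with $L\ne\{0\}$, this is the set considered there.

The Hypotheses hold with $\kappa=1$. Indeed, for $\psi$ and $W$ as stated
there, $\psi[E]$ spans $L$ by functoriality. As $\Haus^m(E\setminus A)=0$, we
obtain
\[
\mu(A)\le\Haus^m(\psi[E]\setminus B)\le\mu(A\setminus W)+\Haus^m(\psi[W]).
\]
The same argument applies if $\Haus^m$ is replaced by a Borel measure between
$\Haus^m$ and $\kappa\Haus^m$.
\end{setting}

\begin{setting}\label{set:mod}
Suppose $\nu\ge2$ and $S$ is a compactly supported $m$ dimensional rectifiable
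chain modulo $\nu$ of least mass for its boundary, see \cite[4.2.26]{Fed69}.
Let $A$ and $B\ne\varnothing$ be the supports modulo $\nu$ of $S$ and
$\partial S$.

The Hypotheses hold with $\kappa=\nu/2$. Indeed, $S$ is stationary outside
$B$, so monotonicity gives $\mu\le\|S\|$ and $A\setminus B\subset\spt\mu$. The
chain
\[
\psi_\#S=S\restrict(\R^n\setminus W)+\psi_\#(S\restrict W)
\]
has the same boundary as $S$. Its second summand is carried by $\psi[W]$ and
has multiplicity at most $\nu/2$. Hence,
$\mu(W)\le\|S\|(W)\le(\nu/2)\Haus^m(\psi[W])$.
\end{setting}

\begin{theorem}\label{thm:plateau}
Suppose $A$ and $B$ are as in \ref{set:Reifenberg} or \ref{set:mod}.

Then, both statements of Theorem \ref{A} hold with $\Gamma=6\Lambda$.
\end{theorem}

\begin{proof}
Apply \ref{thm:boxing} and \ref{cor:diameter}.
\end{proof}

\begin{theorem}\label{thm:hyper}
Suppose $m$, $S$, $A$, and $B$ are as in Theorem \ref{B}, and $\varepsilon$ is
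as in \ref{lem:double}.

Then, there holds $\sigma(a,B)\le2\varepsilon^{-2}\diam B$ for $a\in A$.
\end{theorem}

\begin{proof}
By the convex hull property, $\diam A=\diam B$. Fix a unit vector $e$ and
$\delta>0$. Let $p$ minimise $x\cdot e+\varepsilon^2\sigma_\delta(a,x)$ over
$x\in A$. Then,
\[
\sigma_\delta(a,p)\le\varepsilon^{-2}\diam B,\qquad
(x-p)\cdot e\ge-\varepsilon^2\sigma_\delta(p,x)\quad\text{for $x\in A$}.
\]

We claim that $\sigma(p,B)\le\varepsilon^{-1}\diam B$. We may assume
$p\notin B$ and use the notation of \ref{set:hyper}. Near $p$, we have
$h(x)\ge-\varepsilon^2|x-p|$. So $p\in M$ by \ref{set:hyper}\,(5), and
$g(p)\le\varepsilon^2<k_0$. Hence, $g\le k_0$ on $U(r)\cap M$ for small $r$.
Since $\sigma_\delta\le\sigma$, we have $h\ge-\varepsilon r$ on
$U(r/\varepsilon)$ for every $r>0$. Repeated application of \ref{lem:double}
shows that $g\le k_0$ on $U(r)\cap M$ whenever $r<\varepsilon\sigma(p,B)$. For
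these $r$, \ref{lem:tilt}\,(3) gives $3r/2\le\diam A$, and the claim follows.

We conclude $\sigma_\delta(a,B)\le2\varepsilon^{-2}\diam B$ and let
$\delta\downarrow0$.
\end{proof}

\begin{remark}
The last assertion of Theorem \ref{B} follows by joining two points of $A$ to
$B$ and then moving within $B$. More generally, suppose $A$ is connected and
$B$ has $N$ components, with geodesic diameters $d_1,\dots,d_N$. The argument
of \ref{cor:diameter} then bounds the geodesic diameter of $A$ by
$d_1+\dots+d_N+4N\varepsilon^{-2}\diam B$.
\end{remark}

\end{document}
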